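\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tS}{\widetilde{\Sigma}}

\title{Sharp rank bounds for fixed subgroups of\\ hyperbolic 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be an automorphism of a hyperbolic 3-manifold group $\pi_1(M)$ of
rank $r$. We show that $\rk(\Fix(\phi))\le 2r-2$, except possibly when $M$ is
closed and $H_1(M;\Z)\cong\Z^{r-1}\oplus\Z/2$. For every $r\ge2$ the value
$2r-2$ is attained, both by a closed manifold and by a cusped one. This gives
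the optimal bound for cusped manifolds, and determines it to within one for
closed manifolds.
\end{abstract}

\section{Introduction}

Given an automorphism $\phi$ of a group $G$, let $\Fix(\phi)$ be the subgroup of
elements fixed by $\phi$. The rank $\rk(G)$ is the least number of generators
of $G$.

Bestvina and Handel \cite{BH} settled the Scott conjecture:

\begin{thm}
If $G$ is a finitely generated free group, then $\rk(\Fix(\phi))\le\rk(G)$ for
every automorphism $\phi$ of $G$.
\end{thm}

Jiang, Wang and Zhang \cite{JWZ} obtained the analogue for surfaces:

\begin{thm}
If $G$ is the fundamental group of a compact surface, then
$\rk(\Fix(\phi))\le\rk(G)$ for every automorphism $\phi$ of $G$.
\end{thm}

In both theorems the identity gives equality. In dimension three a fixed subgroup
can have larger rank than the whole group. By a \emph{hyperbolic 3-manifold} we
mean a compact orientable 3-manifold whose interior has a complete hyperbolic
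metric of finite volume. It is \emph{cusped} if its boundary is not empty.
Lin and Wang \cite{LW} proved the following.

\begin{thm}\label{LW}
If $G$ is the fundamental group of a hyperbolic 3-manifold, then
$\rk(\Fix(\phi))<2\rk(G)$ for every automorphism $\phi$ of $G$. The factor $2$
cannot be lowered.
\end{thm}

Their sharpness statement is asymptotic. Their closed examples have
$\rk(\Fix(\phi))=2n-2$ and $\rk(G)\le n+3$, which guarantees only
$\rk(\Fix(\phi))\ge2\rk(G)-8$, and their estimate for cusped examples is weaker.
Related bounds have since been found for Seifert manifolds \cite{Zh} and for free
products \cite{LZ}, but we know of no improvement in the hyperbolic case. Our
main result improves both halves of Theorem \ref{LW}.

\begin{thm}\label{main}
Let $M$ be a hyperbolic 3-manifold and $r=\rk(\pi_1(M))$. Suppose that $M$ is
cusped, or that $M$ is closed and $H_1(M;\Z)\not\cong\Z^{r-1}\oplus\Z/2$. Then
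every automorphism $\phi$ of $\pi_1(M)$ satisfies
$$\rk(\Fix(\phi))\le 2r-2.$$
In each of the two cases, equality is attained for every $r\ge 2$.
\end{thm}

So the largest rank of a fixed subgroup, over all cusped manifolds of rank $r$,
is exactly $2r-2$. Over all closed manifolds of rank $r$ it is $2r-2$ or $2r-1$.
We do not decide whether $2r-1$ occurs.

Theorem \ref{main} combines the next two theorems.

\begin{thm}\label{examples}
For every $r\ge3$ there are
\begin{itemize}
\item[(1)] a closed hyperbolic 3-manifold group of rank $r$ with an automorphism
whose fixed subgroup is a closed surface group of rank $2r-2$;
\item[(2)] a one-cusped hyperbolic 3-manifold group of rank $r$ with an
automorphism whose fixed subgroup is free of rank $2r-2$.
\end{itemize}
\end{thm}

\begin{thm}\label{bound}
Let $M$ be a hyperbolic 3-manifold, $r=\rk(\pi_1(M))$, and let $\phi$ be an
automorphism of $\pi_1(M)$ with $\rk(\Fix(\phi))>2r-2$. Then
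\begin{itemize}
\item[(1)] $M$ is closed and $\rk(\Fix(\phi))=2r-1$;
\item[(2)] $\phi$ is induced by an isometric involution whose fixed set consists
of one point and one closed non-orientable surface of genus $2r-1$;
\item[(3)] $H_1(M;\Z)\cong\Z^{r-1}\oplus\Z/2$.
\end{itemize}
\end{thm}

As in \cite{LW}, the examples start from a manifold $P$ with totally geodesic
boundary, assembled from Thurston's truncated tetrahedra. Lin and Wang double
such a manifold. We instead glue $\partial P$ to itself by an involution of $P$
that has two isolated fixed points. The resulting fixed surface is a union of two
halves, and one half together with a single closed geodesic generates the whole
group. A second closed geodesic can be drilled out without raising the rank,
which gives the cusped examples.

Theorem \ref{bound} rests on the Smith inequality, whose extreme case we exclude
by a theorem of Magnus on groups of large deficiency. For closed manifolds, the
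homology of fixed sets of orientation reversing involutions was studied by
Kawauchi \cite{Ka} and Kobayashi \cite{Kb}, and part (3) uses Kawauchi's theorem.
We also need the following form of the classification in \cite[Theorem 1.6]{LW}.

\begin{thm}\label{class}
Let $M$ be a hyperbolic 3-manifold and $G=\pi_1(M)$.
\begin{itemize}
\item[(1)] Let $f$ be an isometric involution of $M$, and let the surface $S$ be
a component of its fixed set. With the base point in $S$, the group $\pi_1(S)$
injects into $G$, and its image is $\Fix(f_*)$.
\item[(2)] Every automorphism of $G$ either is the identity, or has fixed subgroup
abelian of rank at most $2$, or arises as in (1).
\end{itemize}
\end{thm}

Section 2 contains the examples. Section 3 recalls the short proof of Theorem
\ref{class}, and Section 4 proves Theorem \ref{bound} and deduces Theorem
\ref{main}. Neither Section 3 nor the proof of Theorem \ref{bound} uses Section 2.

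We identify a cusped manifold with the complement of horoball neighborhoods of
its cusps, chosen invariant under the isometry in question. We write $\F$ for
the field with two elements.

\section{Proof of Theorem \ref{examples}}

Fix $r\ge3$ and put $m=r-1\ge 2$. We first construct a surface with two curves
on it.

Take the square $[-1,1]^2$ and cut off small neighborhoods of its corners. We
still call it a square, and we call what remains of its north, east, south and
west edges the \emph{sides} $n,e,s,w$. Let $n^0,e^0,s^0,w^0$ be their midpoints,
and put
$$n^\pm=(\pm\tfrac13,1),\quad s^\pm=(\pm\tfrac13,-1),\quad
e^\pm=(1,\pm\tfrac13),\quad w^\pm=(-1,\pm\tfrac13).$$
Draw six straight \emph{strands}:
$$\alpha\text{-strands: } s^+n^-,\ n^+e^0,\ w^0s^-;\qquad
\beta\text{-strands: } w^-e^+,\ w^+n^0,\ s^0e^-.$$
The three $\alpha$-strands are disjoint, and so are the three $\beta$-strands.
Moreover,
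\begin{equation}\label{K4}
\text{each pair of distinct sides is joined by exactly one of the six strands.}
\end{equation}

Take $m$ copies of the square, distinguished by subscripts. We glue horizontal
sides in pairs by $x\mapsto\pm x$, and vertical sides in pairs by
$y\mapsto\pm y$. The sign is recorded in the notation. For example, $e_1=w_2$
identifies $e_1^\pm$ with $w_2^\pm$, while $e_2=-w_1$ identifies $e_2^\pm$ with
$w_1^\mp$. A glued pair of sides is a \emph{seam}. The result is a compact
surface $\Sigma$ with non-empty boundary and $\chi(\Sigma)=m-2m=-m$. The
$\alpha$-strands form a closed embedded 1-manifold $\alpha$, and the
$\beta$-strands form another, $\beta$.

\begin{lem}\label{curves}
For each $m\ge2$ the gluing can be chosen so that $\alpha$ and $\beta$ are both
connected and one-sided. In particular $\Sigma$ is connected and non-orientable.
\end{lem}

\begin{proof}
Below, an arrow denotes a strand and an equality denotes a gluing. For $m=2$ take
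$$e_1=w_2,\quad e_2=-w_1,\quad n_1=-n_2,\quad s_1=s_2.$$
Each of the following cycles uses all six strands of its kind:
\begin{align*}
\alpha:\ & s_1^+\to n_1^-=n_2^+\to e_2^0=w_1^0\to s_1^-=s_2^-\to w_2^0\\
&\quad =e_1^0\to n_1^+=n_2^-\to s_2^+=s_1^+,\\
\beta:\ & w_1^-\to e_1^+=w_2^+\to n_2^0=n_1^0\to w_1^+=e_2^-\to s_2^0\\
&\quad =s_1^0\to e_1^-=w_2^-\to e_2^+=w_1^-.
\end{align*}
For $m=3$ take
$$e_1=w_2,\quad e_2=-w_1,\quad e_3=w_3,\quad n_1=s_1,\quad n_2=-s_3,\quad n_3=s_2.$$
Each of the following cycles uses all nine strands of its kind:
\begin{align*}
\alpha:\ & s_1^+\to n_1^-=s_1^-\to w_1^0=e_2^0\to n_2^+=s_3^-\to w_3^0=e_3^0\to n_3^+\\
&\quad =s_2^+\to n_2^-=s_3^+\to n_3^-=s_2^-\to w_2^0=e_1^0\to n_1^+=s_1^+,\\
\beta:\ & w_1^-\to e_1^+=w_2^+\to n_2^0=s_3^0\to e_3^-=w_3^-\to e_3^+=w_3^+\to n_3^0\\
&\quad =s_2^0\to e_2^-=w_1^+\to n_1^0=s_1^0\to e_1^-=w_2^-\to e_2^+=w_1^-.
\end{align*}

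To pass from $m$ to $m+2$, open a seam $e_i=w_j$ and insert two new squares:
$$e_i=w',\quad e'=w'',\quad e''=w_j,\quad n'=s',\quad n''=s''.$$
In a square with $n=s$, the $\alpha$-strands form the single arc
$w^0\to s^-=n^-\to s^+=n^+\to e^0$. The $\beta$-strands form the two arcs
$w^-\to e^+$ and $w^+\to n^0=s^0\to e^-$, which exchange the signs. Two such
squares restore the signs. Hence $\alpha$ and $\beta$ stay connected.

Give all the squares the standard orientation. Exactly one vertical seam is
incompatible with these orientations, namely $e_2=-w_1$. Exactly one horizontal
seam is incompatible, namely $s_1=s_2$ for even $m$ and $n_2=-s_3$ for odd $m$.
The curve $\alpha$ crosses each vertical seam once and each horizontal seam twice.
The curve $\beta$ crosses each vertical seam twice and each horizontal seam once.
So both curves reverse orientation. Finally, $\Sigma$ is connected because
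$\alpha$ visits every square.
\end{proof}

Let $\tS$ be the orientation double cover of $\Sigma$, with deck transformation
$\tau$. Thin M\"obius band neighborhoods of $\alpha$ and $\beta$ lift to annuli
$A_1$ and $A_2$. Identify each annulus with $S^1\times[-1,1]$ so that
$\tau(z,u)=(-z,-u)$, and so that the seams cross it in intervals
$\{z\}\times[-1,1]$. Attach 2-handles $h_1,h_2$, each a copy of
$D^2\times[-1,1]$, to $\tS\times[0,1]$ along $A_1\times\{0\}$ and
$A_2\times\{1\}$ respectively. This gives a compact orientable 3-manifold
$$P=h_1\cup(\tS\times[0,1])\cup h_2.$$
The map $\tau\times\mathrm{id}$ extends over each handle as
$(z,u)\mapsto(-z,-u)$. We denote the extension again by $\tau$. It is an
orientation reversing involution of $P$, and its only fixed points are the centers
of the two handles. Let $c_j=\{0\}\times[-1,1]$ be the cocore of $h_j$.

\begin{lem}\label{geom}
The manifold $P$ has a hyperbolic metric with totally geodesic boundary for which
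$\tau$ is an isometry and $c_1,c_2$ are geodesic arcs orthogonal to $\partial P$.
\end{lem}

\begin{proof}
The seams cut $\tS\times[0,1]$ into $2m$ balls of the form
$(\text{square})\times[0,1]$. The boundary of each ball contains four disks
$(\text{side})\times[0,1]$. It also contains six disjoint strands of the
attaching curves, three at level $0$ and three at level $1$. By (\ref{K4}), the
disks and strands form a complete graph on four vertices. Up to homeomorphism,
this graph has only the tetrahedral embedding in the sphere.

Each attaching curve consists of $6m$ strands. Cut the corresponding handle into
$6m$ wedges around its cocore, one for each strand. A ball together with its six
wedges is then a truncated tetrahedron. Its six inner edges are the sharp edges of
the wedges. Each hexagonal face consists of one of the four disks and three
rectangular faces of wedges, and the triangular faces lie in $\partial P$. Thus
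$P$ is obtained by pairing the hexagonal faces of $2m$ truncated tetrahedra.
After the pairing there are two inner edges, $c_1$ and $c_2$, each of valence
$6m$. The involution $\tau$ preserves this decomposition and permutes the
tetrahedra freely.

For each $\theta\in(0,\pi/3)$ there is a regular truncated hyperbolic tetrahedron
whose hexagonal faces meet each other at angle $\theta$ and meet the triangular
faces orthogonally; see \cite[Chapter 3]{Th} or \cite[Section 2]{LW}. Since
$m\ge2$, we may take $\theta=2\pi/(6m)$. Give this shape to every tetrahedron,
equivariantly with respect to $\tau$. By regularity every face pairing is realized
by an isometry, and the angles around each $c_j$ add up to $2\pi$. The resulting
metric has the stated properties.
\end{proof}

Let $M$ be obtained from $P$ by identifying $x$ with $\tau(x)$ for all
$x\in\partial P$. On $\partial P$ the map $\tau$ is a free, orientation reversing
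isometry, so $M$ is a closed orientable hyperbolic 3-manifold. The map $\tau$
induces an isometric involution $f$ of $M$. Its fixed set consists of two points
and the surface $S=\partial P/\tau$. The two ends of $c_j$ are identified, so
$c_j$ closes up to an $f$-invariant simple closed geodesic $k_j$, which meets $S$
in exactly one point.

Let $F_1\subset S$ be the image of
$$\big((\tS\setminus\operatorname{int}A_1)\times\{0\}\big)\ \cup\
\big(D^2\times\{\pm1\}\subset h_1\big),$$
and define $F_2$ in the same way from $A_2$, level $1$ and $h_2$. Each $F_j$ is a
copy of $\Sigma$ in which a M\"obius band has been replaced by a disk. So $F_j$ is
connected, has non-empty boundary, and has Euler characteristic $1-m$. Since
$$S=F_1\cup(\partial\Sigma\times[0,1])\cup F_2,$$
the closed surface $S$ is connected and $\chi(S)=2-2m$. Choose the base point in
$F_1\setminus k_1$ and put $\phi=f_*$. Theorem \ref{class}(1) gives
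\begin{equation}\label{fix}
\Fix(\phi)=\pi_1(S),\qquad \rk(\Fix(\phi))=2-\chi(S)=2r-2.
\end{equation}

The next lemma controls the ranks of both examples at once.

\begin{lem}\label{rank}
$\rk(\pi_1(M))=\rk(\pi_1(M\setminus k_2))=r$.
\end{lem}

\begin{proof}
Put $Y_j=F_j\cup k_j$. This is the wedge of $F_j$ and a circle, so $\pi_1(Y_j)$
is free of rank $m+1=r$.

We claim that $M\setminus Y_2$ deformation retracts onto $Y_1$. Its preimage in
$P$ is the union of $h_1$, $\tS\times[0,1)$ and the part
$(D^2\setminus\{0\})\times(-1,1)$ of $h_2$. First push this part of $h_2$
radially onto the interior of $A_2\times\{1\}$. Next push vertically down to
$\tS\times\{0\}$, keeping $h_1$ fixed. Finally retract $h_1$ onto
$(D^2\times\{\pm1\})\cup c_1$. These deformations can be taken to commute with
$\tau$, and they keep points of $\partial P$ in $\partial P$. They therefore
descend to $M$, which proves the claim.

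Now take a loop in $M\setminus k_2$ transverse to $F_2$. The surface
$F_2\setminus k_2$ is connected and contains $\partial F_2\ne\emptyset$. Each
intersection point can be slid along an arc of $F_2\setminus k_2$ to
$\partial F_2$, and then off $F_2$. So the loop is homotopic in $M\setminus k_2$
into $M\setminus Y_2$. We obtain surjections
$$\pi_1(Y_1)\cong\pi_1(M\setminus Y_2)\longrightarrow\pi_1(M\setminus k_2)
\longrightarrow\pi_1(M).$$
Hence $\rk(\pi_1(M))\le\rk(\pi_1(M\setminus k_2))\le r$. On the other hand,
(\ref{fix}) and Theorem \ref{LW} give $2r-2<2\rk(\pi_1(M))$, so
$\rk(\pi_1(M))\ge r$.
\end{proof}

Equation (\ref{fix}) and Lemma \ref{rank} prove part (1) of Theorem
\ref{examples}. For part (2) we use the drilling theorem, as Lin and Wang do,
though for a geodesic transverse to $S$ rather than contained in it.

\begin{thm}[\cite{Ko,Sa}]\label{drill}
The complement of a simple closed geodesic in a closed hyperbolic 3-manifold
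admits a complete hyperbolic metric of finite volume.
\end{thm}

Thus $G'=\pi_1(M\setminus k_2)$ is a one-cusped hyperbolic 3-manifold group, and
it has rank $r$ by Lemma \ref{rank}. Let $\phi'$ be the automorphism of $G'$
induced by the restriction of $f$. The following proposition completes the proof
of Theorem \ref{examples}.

\begin{pro}
$\Fix(\phi')$ is free of rank $2r-2$.
\end{pro}

\begin{proof}
The surjection $q:G'\to\pi_1(M)$ satisfies $q\phi'=\phi q$, so
$q(\Fix(\phi'))\subset\pi_1(S)$. Every based loop in $S\setminus k_2$ represents
an element of $\Fix(\phi')$, and these loops generate $\pi_1(S)$. Therefore
$$q(\Fix(\phi'))=\pi_1(S),$$
and $\rk(\Fix(\phi'))\ge2r-2$. Theorem \ref{bound} gives the reverse inequality.

The displayed equality also shows that $\Fix(\phi')$ is not abelian and is not all
of $G'$. By Theorem \ref{class} it is the group of a totally geodesic surface. It
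contains a loop around the puncture of $S\setminus k_2$, which is a meridian of
$k_2$ and hence parabolic. So that surface is not closed, and its group is free.
\end{proof}

\section{Proof of Theorem \ref{class}}

The argument is that of \cite[Section 3]{LW}. Regard $G$ as the deck group of
$\mathbb H^3$ over the interior of $M$.

(1) The lift $\gamma$ of $f$ that fixes the lifted base point is the reflection in
a plane $\Pi$, and $f_*(g)=\gamma g\gamma^{-1}$. An isometry commutes with
$\gamma$ exactly when it preserves $\Pi$. So $\Fix(f_*)$ is the stabilizer of
$\Pi$ in $G$. Distinct lifts of $f$ have disjoint fixed sets, because $G$ acts
freely. Hence $\Pi$ is a component of the preimage of $S$, and its stabilizer is
$\pi_1(S)$.

(2) By Mostow--Prasad rigidity, an automorphism $\phi$ is conjugation by an
isometry $\gamma$ of $\mathbb H^3$. Then $\Fix(\phi)$ is the centralizer of
$\gamma$ in $G$. If this group is elementary, it is trivial, $\Z$ or $\Z^2$.
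Otherwise $\gamma$ fixes the attracting points of all its loxodromic elements,
and there are at least three such points. An isometry fixing three points at
infinity is the identity or the reflection in a plane. In the latter case
$\gamma$ descends to an involution as in (1). \qed

\section{Proof of Theorem \ref{bound}}

For a finite complex $Y$, put $h(Y)=\sum_i\dim H_i(Y;\F)$. We use three known
results.

\begin{lem}\label{known}
\begin{itemize}
\item[(1)] {\rm(Smith theory, \cite[Chapters II and III]{Br}.)} Let $f$ be a
smooth involution of a compact connected manifold $M$, with fixed set $F$ and
quotient $X$. Then
$$h(F)\le h(M),\qquad 2\chi(X)=\chi(M)+\chi(F),$$
and $H_*(X;\Q)$ is the $f$-invariant part of $H_*(M;\Q)$. If $F\neq\emptyset$,
then $\pi_1(M)\to\pi_1(X)$ is surjective.
\item[(2)] {\rm(Magnus \cite{Ma}; see also \cite[Theorem 1]{Wi}.)} Suppose a group
has a presentation with $r+j$ generators and $j$ relators. If $r$ elements
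generate the group, then they generate it freely.
\item[(3)] {\rm(Kawauchi \cite{Ka}; see also \cite[Section 1]{Kb}.)} Let $F$ be
the fixed set of an orientation reversing involution of a closed orientable
3-manifold $M$. There is a finite abelian group $A$ such that the torsion subgroup
of $H_1(M;\Z)$ is $A\oplus A$ if $\dim H_1(F;\F)$ is even, and
$\Z/2\oplus A\oplus A$ if it is odd.
\end{itemize}
\end{lem}

Let $M$, $r$ and $\phi$ be as in Theorem \ref{bound}, and put
$k=\rk(\Fix(\phi))\ge 2r-1$. Since $r\ge2$, we have $k>r$ and $k>2$. By Theorem
\ref{class}, $\phi$ is induced by an isometric involution $f$, and
$\Fix(\phi)=\pi_1(S)$ for a surface component $S$ of the fixed set $F$ of $f$.
The involution reverses orientation, so $F$ is a disjoint union of properly
embedded surfaces and interior points. Put $X=M/f$. Since $\chi(M)=0$, we have
$\chi(X)=\chi(F)/2$.

\begin{lem}\label{extreme}
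It is impossible that $F=S$ and $\chi(S)=2-2r$.
\end{lem}

\begin{proof}
Suppose both hold. As $f$ has no isolated fixed points, $X$ is a compact
3-manifold with non-empty boundary. It is therefore homotopy equivalent to a
finite 2-complex with one vertex. Since $\chi(X)=1-r$, this complex gives a
presentation of $\pi_1(X)$ with $r$ more generators than relators.

Take $r$ generators of $\pi_1(M)$. Their images generate $\pi_1(X)$ by Lemma
\ref{known}(1), and they do so freely by Lemma \ref{known}(2). The original
generators then satisfy no relation either, so $\pi_1(M)$ is free. This is false:
$\pi_1(M)$ contains $\Z^2$ if $M$ is cusped, and has cohomological dimension $3$
if $M$ is closed.
\end{proof}

Let $b=\dim H_1(M;\F)$, so that $b\le r$. Note also that $\dim H_1(S;\F)=k$.

\medskip
Case (1): $M$ is cusped. Here $H_3(M;\F)=0$ and $\chi(M)=0$, so
$\dim H_2(M;\F)=b-1$ and $h(M)=2b$. The Smith inequality gives
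$$2r\le k+1\le h(S)\le h(F)\le 2b\le 2r.$$
Equality holds throughout. Thus $F=S$, $k=2r-1$, and $h(S)=k+1$, so $S$ is not
closed. Then $\chi(S)=1-k=2-2r$, contrary to Lemma \ref{extreme}. So this case
does not occur.

\medskip
Case (2): $M$ is closed. Now $S$ is closed, and $h(M)=2b+2$ by Poincar\'e duality.
Hence
\begin{equation}\label{smith}
k+2+h(F\setminus S)\le 2r+2.
\end{equation}
If $k=2r$, then $F=S$ and $\chi(S)=2-2r$, again contrary to Lemma \ref{extreme}.
So $k=2r-1$, which proves part (1).

Since $k$ is odd, $S$ is non-orientable of genus $2r-1$, and $\chi(S)=3-2r$. The
number $\chi(F)=2\chi(X)$ is even, so $F\ne S$. By (\ref{smith}) we have
$h(F\setminus S)\le1$, and therefore $F\setminus S$ is a single point. This proves
part (2).

It follows that $\chi(X)=2-r$. As $f$ reverses orientation, $H_3(X;\Q)=0$. The
rational Betti numbers therefore satisfy
$$b_1(M)\ge b_1(X)=1-\chi(X)+b_2(X)\ge r-1.$$
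The group $H_1(M;\Z)$ is generated by $r$ elements, so it is the direct sum of
$\Z^{r-1}$ and a cyclic group. Since $\dim H_1(F;\F)=2r-1$ is odd, Lemma
\ref{known}(3) says that its torsion subgroup is $\Z/2\oplus A\oplus A$. This is
cyclic only if $A=0$. Hence $H_1(M;\Z)\cong\Z^{r-1}\oplus\Z/2$, which proves
part (3). \qed

\begin{proof}[Proof of Theorem \ref{main}]
The inequality follows from Theorem \ref{bound}. For $r\ge3$, equality is attained
by the examples of Theorem \ref{examples}. The closed ones satisfy the homological
hypothesis: for them $\dim H_1(F;\F)=2r-2$ is even, so the torsion subgroup of
$H_1(M;\Z)$ is not $\Z/2$, by Lemma \ref{known}(3).

For $r=2$ we have $2r-2=r$, and the identity automorphism gives equality. One can
take the figure-eight knot exterior and the Weeks manifold. Both have rank $2$,
and the first homology of the latter is $\Z/5\oplus\Z/5$.
\end{proof}

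\begin{rmk}
One question remains open: is there a closed hyperbolic 3-manifold of rank $r$
with an involution as in Theorem \ref{bound}(2)? If there is none, then $2r-2$ is
the optimal bound for all hyperbolic 3-manifolds of rank $r$.
\end{rmk}

\begin{thebibliography}{JWZ}

\bibitem[BH]{BH} M. Bestvina and M. Handel, Train tracks and automorphisms of free
groups, \emph{Ann. of Math.} 135 (1992), 1--51.

\bibitem[Br]{Br} G. E. Bredon, \emph{Introduction to Compact Transformation
Groups}, Academic Press, 1972.

\bibitem[JWZ]{JWZ} B. Jiang, S. D. Wang and Q. Zhang, Bounds for fixed points and
fixed subgroups on surfaces and graphs, \emph{Algebr. Geom. Topol.} 11 (2011),
2297--2318.

\bibitem[Ka]{Ka} A. Kawauchi, On 3-manifolds admitting orientation-reversing
involutions, \emph{J. Math. Soc. Japan} 33 (1981), 571--589.

\bibitem[Kb]{Kb} M. Kobayashi, Fixed point sets of orientation reversing
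involutions on 3-manifolds, \emph{Osaka J. Math.} 25 (1988), 877--879.

\bibitem[Ko]{Ko} S. Kojima, Isometry transformations of hyperbolic 3-manifolds,
\emph{Topology Appl.} 29 (1988), 297--307.

\bibitem[LW]{LW} J. Lin and S. Wang, Fixed subgroups of automorphisms of hyperbolic
3-manifold groups, \emph{Topology Appl.} 173 (2014), 175--187. Numbering as in
arXiv:1202.3200.

\bibitem[LZ]{LZ} J. Lei and Q. Zhang, Explicit bounds for fixed subgroups of
endomorphisms of free products, arXiv:2301.00171.

\bibitem[Ma]{Ma} W. Magnus, \"Uber freie Faktorgruppen und freie Untergruppen
gegebener Gruppen, \emph{Monatsh. Math. Phys.} 47 (1939), 307--313.

\bibitem[Sa]{Sa} T. Sakai, Geodesic knots in a hyperbolic 3-manifold,
\emph{Kobe J. Math.} 8 (1991), 81--87.

\bibitem[Th]{Th} W. P. Thurston, \emph{The Geometry and Topology of
Three-Manifolds}, Princeton lecture notes.

\bibitem[Wi]{Wi} J. S. Wilson, Free subgroups in groups with few relators,
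\emph{Enseign. Math.} 56 (2010), 173--185.

\bibitem[Zh]{Zh} Q. Zhang, The fixed subgroups of homeomorphisms of Seifert
manifolds, arXiv:1501.07694.

\end{thebibliography}

\end{document}
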